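\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathrm E}
\def\P{\mathrm P}
\def\d{\mathrm d}
\def\i{\mathrm i}

\begin{document}

\title{A multi-sample test for comparison of memory parameters under an invariance principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We test whether $p\ge2$ time series have the same memory parameter, by comparing a ratio of rescaled variances with its values on short blocks of the sample. The series are assumed to satisfy an invariance principle with an ergodic limit, and a continuity condition that holds for Gaussian and for the usual Hermite and stable limits. The p-value is asymptotically uniform when the normalizations of the series are proportional, and it tends to zero whenever two memory parameters differ. No moment, mixing or spectral condition is needed, and the series may be nonstationary or cointegrated. This extends the two-sample test of Lavancier, Philippe and Surgailis (2010). For linear processes the test has separation rate $1/\log n$, which improves to $n^{-\beta/(2\beta+1)}$ under a H\"older condition of order $\beta$. Both rates are shown to be optimal. We also prove that no valid test is consistent if the slowly varying factors of the normalizations are unrestricted.
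\end{abstract}

\section{Introduction}

Whether several time series are equally persistent is a recurrent question in econometrics. It arises when the volatilities of different assets are compared, and it precedes any analysis of fractional cointegration. The usual tests of the hypothesis $d_1=\dots=d_p$ compare semiparametric estimates of the memory parameters $d_i$; see Robinson~(1995) and Shimotsu~(2007). Their limit covariance matrix degenerates when the series are cointegrated. Robinson and Yajima~(2002) and Nielsen and Shimotsu~(2007) regularize the statistic, which makes the test conservative in that case, and Hualde~(2013) gave a two-sample test that remains valid under cointegration. These methods are designed for linear processes with finite variance. They need estimators that converge at a polynomial rate, and hence a second order condition on the spectral density.

Lavancier, Philippe and Surgailis~(2010), hereafter LPS, followed another route, based on the rescaled variance (V/S) statistic of Giraitis et al.~(2003, 2006). They assume that the partial sums of two stationary series converge to a bivariate fractional Brownian motion, and that the Bartlett (HAC) estimator of the long-run covariances is consistent. Their main result (Propositions 2.6 and 2.7) gives the limit of a ratio of two V/S statistics. For dependent samples it requires $d_i\in[0,1/2)$ and a long-run correlation $\rho\in(-1,1)$, and the critical value depends on an estimate of $d_i$. The test is one-sided, because the statistic stays bounded when $d_1<d_2$ and $\rho\ne0$. LPS leave open the cases of more than two series and of $d_i\notin[0,1/2)$.

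We remove all these restrictions. Our statistic is the largest ratio of rescaled variances,
\begin{equation}\label{Tn}
T_n=\max_{1\le i,j\le p}\frac{V_i/S_i}{V_j/S_j},
\end{equation}
in the spirit of Hartley~(1950). Here $V_i$ measures the fluctuations of the $i$th series at a scale proportional to $n$, and $S_i$ is the typical value of the same quantity on short blocks. The p-value is the proportion of blocks on which the statistic is at least $T_n$. Theorem~\ref{main} shows that the test has exact asymptotic level and is consistent against all alternatives. It holds for any $p$, any prescribed range of the $d_i$ and any correlation, including $\rho=\pm1$. The limit of the partial sums may be non-Gaussian, may have infinite variance, and need not be known.

Calibration by blocks is the subsampling method of Politis and Romano~(1994); Bertail et al.~(1999) compare block sizes to estimate a rate of convergence. Under long memory, subsampling has been justified for linear processes and for functions of Gaussian or linear processes, by bounding the dependence between blocks. See Hall et al.~(1998), Zhang et al.~(2013), Bai and Taqqu~(2017) and Betken and Wendler~(2018). We need no such bound, because the ergodicity of the \emph{limit} is enough (Lemma~\ref{avg}). The same argument shows that the hypothesis of LPS on the HAC estimator is superfluous for strictly stationary series. For series that are only covariance stationary, we give a two-sided variant of the test under the assumptions of LPS.

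It is natural to ask for more: a test that allows arbitrary slowly varying factors in the normalizations, or one that detects differences of smaller order than $1/\log n$. Theorem~\ref{lower} shows that neither exists. Under a H\"older condition, on the other hand, the same test with a growing number of terms in $V_i$ reaches the optimal polynomial rate (Theorem~\ref{linear}). Its level remains exact for every $p$ and every cointegration rank.

Section~\ref{s2} contains the construction, the limit theorems and the bounds on the power of arbitrary tests. Section~\ref{s3} treats linear processes and local alternatives, and Section~\ref{s4} concludes. All proofs are in the Appendix.

\smallskip
\noindent{\bf Notation.} We write $\to_p$, $\to_{\rm law}$ and $\to_{\rm fdd}$ for convergence in probability, in law and of finite-dimensional distributions. $L$ is the backward shift and $\mathcal U$ is uniform on $[0,1]$. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_2$. The constant $C$ may change from line to line.

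\section{Construction of the test and its properties}\label{s2}

\subsection{Assumptions and main results}

Let $X(t)=(X_1(t),\dots,X_p(t))$, $t\ge1$, be observed up to time $n$. Fix integers $1\le k<N$ and put $\nu=N-k-1/2$. The increment of $X_i$ at scale $b\ge1$ is
\[
D_i(t,b)=(1+L+\dots+L^{b-1})^N(1-L)^kX_i(t).
\]
For $(k,N)=(1,2)$ this is the difference between two adjacent sums of $b$ observations. Increments of higher order are a classical device; see Istas and Lang~(1997). They remove polynomial trends of degree less than $k$, and they suit memory parameters in $(-\nu,k+1/2)$, as Section~\ref{s3} shows. Any bounded range is thus covered by a choice of $k$ and $N$.

Choose positive integers $M_1,\dots,M_p$, put $K=N-1+\max_iM_i$, and define
\[
V_i(t,b)=\sum_{s=0}^{M_i-1}D_i\big(t+(N+s)b,\,b\big)^2 .
\]
This is a function of $X_i(t+1),\dots,X_i(t+Kb)$. The whole sample corresponds to the scale $m=\lfloor n/K\rfloor$. A bandwidth $q<m$ gives $n'=n-Kq+1$ blocks, indexed by $0\le t<n'$.

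The \emph{interquartile mean} of a distribution function $F$ is $2\int_{1/4}^{3/4}F^{-1}(u)\,\d u$. Let $\log S_i$ be the interquartile mean of the empirical law of $\log V_i(t,q)$, $0\le t<n'$. Set
\[
T(t,b)=\max_{i,j}\frac{V_i(t,b)/S_i}{V_j(t,b)/S_j},\qquad T_n=T(0,m),
\]
which makes \eqref{Tn} precise, and define the p-value
\begin{equation}\label{Pn}
P_n=\frac1{n'}\,\#\{0\le t<n':\ T(t,q)\ge T_n\}.
\end{equation}
By convention, $T(t,b)=\infty$ if some $V_i(t,b)$ vanishes, and $P_n=1$ if some $S_i$ vanishes.

\medskip
\noindent\underline{\sc Assumption IP} (invariance principle). There are normalizations $a_i(b)=b^{d_i+\nu}\ell_i(b)$, with $\ell_i$ slowly varying, and a stationary ergodic $\R^p$-valued sequence $(Z(s),s\in\Z)$ with $\P(Z_i(0)=0)=0$, such that for all integer sequences $b_n\to\infty$ and $t_n\ge0$,
\[
\Big(\frac{D_i(t_n+(N+s)b_n,\,b_n)}{a_i(b_n)},\ i\le p\Big)_{s\ge0}\ \to_{\rm fdd}\ (Z(s))_{s\ge0}.
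\]

\begin{remark}{\rm
The starting points $t_n$ play no role when $(1-L)^kX$ is strictly stationary. Suppose that $X$ is strictly stationary, and that its centered partial sums, divided by $a_i(b)$, converge in the sense of finite-dimensional distributions to a process $\mathcal Z$. Take $(k,N)=(1,2)$. Then $Z(s)=\mathcal Z(s)-2\mathcal Z(s-1)+\mathcal Z(s-2)$, the form of $a_i$ is the one dictated by Lamperti~(1962), and $d_i+1/2$ is the self-similarity index of $\mathcal Z_i$. This defines $d_i$ also when the variance is infinite. The sequence $Z$ is ergodic when it is a function of the shifts of a L\'evy noise. This is the case for multivariate fractional Brownian motions, Hermite processes and linear fractional stable motions.}
\end{remark}

Put $U_i(s)=Z_i(s)^2+\dots+Z_i(s+M_i-1)^2$.

\medskip
\noindent\underline{\sc Assumption NA} (no atoms). $\P(U_i(0)=cU_j(0))=0$ for all $i\ne j$ and $c>0$.

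\medskip
If the $M_i$ are equal, this fails for cointegrated series. Taking them distinct removes the difficulty.

\begin{proposition}\label{atoms}
Let Assumption IP hold and let $M_1,\dots,M_p$ be distinct. Then Assumption NA holds in each of the following cases:

\noindent(a) $Z$ is a centered Gaussian sequence;

\noindent(b) $\P(Z_i(0)=W)=0$ for every $i$ and every function $W$ of $(Z(s),s<0)$.
\end{proposition}

Case (b) covers nonanticipative Hermite processes and linear fractional stable motions driven by a common, possibly multivariate, noise. Indeed, given the noise up to time $-1$, the variable $Z_i(0)$ is either nondegenerate stable or a nonconstant finite sum of multiple Wiener integrals. Such a sum has a density (Nourdin and Poly 2013, Theorem 3.1).

Under the null hypothesis we need the slowly varying factors to be comparable:
\begin{equation}\label{SV}
\frac{\ell_i(m)\,\ell_j(q)}{\ell_i(q)\,\ell_j(m)}\to1\qquad(i,j\le p).
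\end{equation}
This holds for every $q\to\infty$ if the ratios $\ell_i/\ell_j$ have positive finite limits; in LPS the $\ell_i$ are constant. It holds for arbitrary powers of the logarithm if $\log q/\log n\to1$. For any given $\ell_i$, it holds when $n/q$ grows slowly enough.

\begin{theorem}\label{main}
Let Assumptions IP and NA hold, and let $q\to\infty$, $q/n\to0$.

\noindent(i) If $d_1=\dots=d_p$ and \eqref{SV} holds, then $P_n\to_{\rm law}\mathcal U$.

\noindent(ii) If $d_i\neq d_j$ for some $i,j$, then $P_n\to_p0$.
\end{theorem}

\begin{remark}\label{jitter}{\rm
Assumption NA can be dropped at the price of randomization. Multiply all the $V_i(t,q)$ and $V_i(0,m)$ by i.i.d.\ nondegenerate lognormal variables, independent of $X$ and of arbitrarily small variance. Theorem~\ref{main} then holds without Assumption NA.}
\end{remark}

We now compare with the setting of LPS, written for $p$ series. There $X$ is covariance stationary and $d_i\in[0,1/2)$. Let $S_{ij,q}=\sum_{|u|\le q}(1-|u|/(q+1))\hat\gamma_{ij}(u)$ be the HAC estimator, where $\hat\gamma_{ij}$ is the empirical cross-covariance. Their limit theorems rest on three conditions, with $c_{ii}>0$.
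\begin{itemize}
\item[(A1)] $b^{-1-d_i-d_j}\,{\rm cov}\big(\sum_{t\le b}X_i(t),\sum_{t\le b}X_j(t)\big)\to c_{ij}$ as $b\to\infty$.
\item[(A2)] $q^{-d_i-d_j}S_{ij,q}\to_pc_{ij}$ whenever $q\to\infty$ and $q/n\to0$.
\item[(B)] $\big(b^{-d_i-1/2}\sum_{t\le b\tau}(X_i(t)-\E X_i(t))\big)_{i\le p}\to_{\rm fdd}(\sqrt{c_{ii}}B_i(\tau))_{i\le p}$. Here $B$ is a nonanticipative fractional Brownian motion with memory parameters $d_i$ and $\E B_i(1)B_j(1)=\rho_{ij}:=c_{ij}/\sqrt{c_{ii}c_{jj}}$.
\end{itemize}

\begin{proposition}\label{hac}
Let $X$ be strictly stationary. Then (B) implies Assumption IP with $(k,N)=(1,2)$, $\ell_i\equiv1$ and a centered Gaussian limit. Moreover, (A1) and (B) imply (A2).
\end{proposition}

\subsection{Testing procedures}

\noindent{\it Testing equality.} Take distinct $M_i$ and reject $d_1=\dots=d_p$ at level $\alpha\in(0,1)$ when $P_n\le\alpha$. No estimate of the memory parameters or of the correlations is used, and no table of critical values.

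\medskip
\noindent{\it Finding which series differ.} Let $t_\alpha$ be the $(\lfloor\alpha n'\rfloor+1)$th largest of the numbers $T(t,q)$, and put
\[
\hat\delta_{ij}=\frac1{2\log(m/q)}\log\frac{V_i(0,m)/S_i}{V_j(0,m)/S_j}.
\]

\begin{corollary}\label{ci}
Let Assumptions IP and NA and condition \eqref{SV} hold, with $q\to\infty$ and $q/n\to0$. Then, whatever the $d_i$,
\[
\P\Big(|\hat\delta_{ij}-(d_i-d_j)|\le\frac{\log t_\alpha}{2\log(m/q)}\ \text{ for all }i,j\Big)\to1-\alpha .
\]
\end{corollary}

\noindent{\it Covariance stationary series.} Without strict stationarity, (B) describes only the sums that start at time $1$, so Assumption IP need not hold. The Gaussian form of the limit can be used instead. Take $(k,N)=(1,2)$ and distinct $M_i$, and let $T_n^\circ$ be $T_n$ with $S_i$ replaced by $M_iS_{ii,q}$. For $|d|<1/2$ and a correlation matrix $\rho$, let
\[
\bar F(x;d,\rho)=\P\Big(\max_{i,j}\frac{U_i(0)/M_i}{U_j(0)/M_j}\ge x\Big),
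\]
where $Z$ is the sequence of second differences of a centered Gaussian process with covariances $\rho_{ij}(|t|^{2d+1}+|s|^{2d+1}-|t-s|^{2d+1})/2$. Put
\[
\hat d=\frac{\log(S_{11,2q}/S_{11,q})}{2\log2},\qquad
\hat\rho_{ij}=\frac{S_{ij,q}}{\sqrt{S_{ii,q}S_{jj,q}}},\qquad
P_n^\circ=\bar F(T_n^\circ;\hat d,\hat\rho),
\]
with $P_n^\circ=1$ when this is undefined.

\begin{proposition}\label{weak}
Let (A2) and (B) hold, with $\rho$ possibly singular, and let $q\to\infty$, $q/n\to0$. Then $P_n^\circ\to_{\rm law}\mathcal U$ if $d_1=\dots=d_p$, and $P_n^\circ\to_p0$ otherwise.
\end{proposition}

\subsection{Limits to the power of any test}

The obstructions already appear for independent Gaussian series. Fix $d\in[0,1/2)$. Under $\P_{h,\delta}$, let $X_1,\dots,X_p$ be independent, centered, stationary and Gaussian, with spectral densities
\[
f_1(\lambda)=|\lambda|^{-2d-2\delta}e^{h(|\lambda|)},\qquad f_i(\lambda)=|\lambda|^{-2d}\quad(i\ge2).
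\]
Thus $\delta=d_1-d_2$. The function $h$ ranges over one of three Banach spaces, each with an associated rate $\kappa_n$.
\begin{itemize}
\item $H_0=C[0,\pi]$ with the supremum norm, and $\kappa_n=1/\log n$.
\item For $\beta>0$, $H_\beta$ consists of the $h\in C[0,\pi]$ for which the norm $|h(0)|+\sup_{\lambda>0}\lambda^{-\beta}|h(\lambda)-h(0)|$ is finite, and $\kappa_n=n^{-\beta/(2\beta+1)}$.
\item $H_*$ consists of the functions $h(\lambda)=h(\pi)+\int_\lambda^\pi\chi(u)\,\d u/u$ with $\chi\in L^\infty(0,\pi)$ and $\chi(u)\to0$ as $u\to0$. The norm is $|h(\pi)|+\|\chi\|_\infty$, and $\kappa_n=1$.
\end{itemize}
In all three cases $\P_{h,0}$ satisfies Assumption IP with a Gaussian limit and $\ell_1(b)=e^{h(1/b)/2}$, $\ell_i\equiv1$ for $i\ge2$; see Step 1 in Section~\ref{s53}. For $H_0$ and $H_\beta$ the factor $\ell_1$ converges, as in LPS. For $H_*$ it is only slowly varying.

\begin{theorem}\label{lower}
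Let $H$ be one of these spaces. Let $\varphi_n\in[0,1]$ be tests based on $X(1),\dots,X(n)$ such that $\limsup_n\E_{h,0}\varphi_n\le\alpha$ for each $h\in H$. Then for every $\eta>0$ there are $h\in H$ and $c>0$ such that
\[
\limsup_{n\to\infty}\ \sup_{0\le\delta\le c\kappa_n}\E_{h,\delta}\varphi_n\le\alpha+\eta .
\]
The function $h$ can be chosen in any given dense subset of $H$.
\end{theorem}

The case $H_*$ shows that a restriction such as \eqref{SV} is unavoidable: a test that is valid for all slowly varying factors is inconsistent against some fixed alternatives. The case $H_0$ shows that no test valid in the setting of LPS improves on the rate $1/\log n$, even if good power is required only at infinitely smooth $h$.

The perturbation used in the proof comes from the minimax bounds for estimation of Giraitis et al.~(1997) and Soulier~(2010). For related impossibility results see P\"otscher~(2002) and M\"uller~(2008). Here the level is controlled only pointwise in $h$. We handle this by Baire's theorem, a known tool in testing theory; see Dembo and Peres~(1994).

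\begin{remark}\label{erg}{\rm
Ergodicity cannot be dropped from Theorem~\ref{main}(i). For $q=\lfloor\sqrt n\rfloor$, the Appendix gives strictly stationary series that satisfy all its other hypotheses and for which the asymptotic rejection probability is arbitrarily close to $1$.}
\end{remark}

\section{Application to multivariate linear processes}\label{s3}

To include local alternatives, we let the law of $X$ depend on $n$.

\medskip
\noindent\underline{\sc Assumption LP}. We have $(1-L)^kX(t)=\sum_{u\in\Z}\Psi_n(u)\xi(t-u)$, where the matrices $\Psi_n(u)$ are square summable. The vectors $\xi(t)$ are i.i.d.\ with a fixed law, mean zero and identity covariance matrix. The spectral density matrix of $(1-L)^kX$ is
\[
f_{ij}(\lambda)=\lambda^{2k-d_{i,n}-d_{j,n}}\,g_{ij,n}(\lambda),\qquad0<\lambda\le\pi,
\]
where $d_{i,n}\to d_i\in(-\nu,k+1/2)$. The functions $g_{ij,n}$ are uniformly bounded, and $g_{ij,n}(\lambda)\to G_{ij}$ as $n\to\infty$ and $\lambda\to0$, with $G_{ii}>0$.

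\medskip
The matrix $G$ may be complex and may have any nonzero rank. Put $\delta_n=\max_{i,j}|d_{i,n}-d_{j,n}|$.

\begin{theorem}\label{linear}
Let Assumption LP hold, and let $M_i=r_iM$ with fixed distinct positive integers $r_i$. Suppose that one of the following holds.

\noindent(a) $M$ is fixed, $q\to\infty$ and $q/n\to0$.

\noindent(b) $\E|\xi(0)|^4<\infty$. For some $\beta>0$ we have $\beta/2-\nu<d_i<k$ and, with some constants $c_{i,n}$,
\begin{equation}\label{holder}
|g_{ii,n}(\lambda)-c_{i,n}\,g_{11,n}(\lambda)|\le C\lambda^\beta\qquad(i\le p,\ 0<\lambda\le\pi).
\end{equation}
Moreover, $M\to\infty$, $Mq/n\to0$ and $\sqrt M\,q^{-\beta}\to0$.

Then $P_n\to_{\rm law}\mathcal U$ if $\delta_n\sqrt M\log(m/q)\to0$, and $P_n\to_p0$ if $\delta_n\sqrt M\log(m/q)\to\infty$.
\end{theorem}

In case (a), the choice $q=\lfloor\sqrt n\rfloor$ gives power tending to $1$ as soon as $\delta_n\log n\to\infty$. In case (b), let $\varepsilon_n\to0$ be any sequence with $\varepsilon_nn^{\beta/(2\beta+1)}\to\infty$. The choice
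\[
M=\lceil\varepsilon_n^{-2}\rceil,\qquad q=\big\lceil(n\,\varepsilon_n^{2-1/\beta})^{1/2}\big\rceil
\]
is admissible and gives power tending to $1$ when $\delta_n\ge\varepsilon_n$. For $k=1$ and $N$ large enough, these two cases cover the Gaussian models with $h\in H_0$ and $h\in H_\beta$ respectively. By Theorem~\ref{lower}, the separation rates $1/\log n$ and $n^{-\beta/(2\beta+1)}$ are therefore optimal.

Condition \eqref{holder} concerns only the ratios of the marginal short memory factors. A factor common to all series, and the cross-spectra, may approach their limits arbitrarily slowly.

\begin{example}{\rm
Let $X_1=(1-L)^{-d}\xi_1$ and $X_2=X_1+(1-L)^{-d'}\xi_2$, with $d'<d$. When $d\ge1/2$ these equations are understood after $k$ differences. The series are cointegrated and $G$ has rank one. Condition \eqref{holder} holds with $\beta=2(d-d')$, and both parts of Theorem~\ref{linear} apply for suitable $k,N$, given four moments in part (b).}
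\end{example}

\section{Concluding remarks}\label{s4}

An invariance principle with an ergodic limit suffices to compare any number of memory parameters, with exact asymptotic level and with simultaneous confidence intervals. Some control of the slowly varying factors is necessary for any test, and ergodicity is necessary for ours. One statistic attains the optimal separation rate both with and without a second order condition.

The results are asymptotic. We have made no simulations and propose no data-driven choice of $q$ and $M$. Optimality concerns rates and not constants, so Wald tests may well be more powerful when their assumptions hold. The nonstationary linear processes treated here have stationary $k$th differences; fractional processes truncated at time zero are not covered.

\section{Appendix. Proofs and auxiliary results}

\subsection{Subsampling without mixing}

\begin{lemma}\label{avg}
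Let $Y_n(t)$, $t\ge0$, be random elements of a Polish space, and let $(Y(s))$ be a stationary ergodic sequence. Let $n'$ and $u_n$ be positive integers with $u_n/n'\to0$. Suppose that $(Y_n(t_n+su_n))_{s\ge0}\to_{\rm fdd}(Y(s))_{s\ge0}$ for every sequence of integers $t_n\ge0$. Then, for every bounded continuous $\phi$,
\[
\frac1{n'}\sum_{0\le t<n'}\phi(Y_n(t))\to\E\phi(Y(0))\quad\text{in }L^1 .
\]
\end{lemma}

\noindent{\bf Proof.} We may assume that $\E\phi(Y(0))=0$. Fix $J\ge1$. An interval of $Ju_n$ integers is a disjoint union of $u_n$ progressions $\{t+su_n:0\le s<J\}$. Hence $\{0,\dots,n'-1\}$ is a disjoint union of such progressions and of fewer than $Ju_n$ other points, and
\[
\E\Big|\frac1{n'}\sum_{t<n'}\phi(Y_n(t))\Big|\le\sup_{t\ge0}\E\Big|\frac1J\sum_{s<J}\phi(Y_n(t+su_n))\Big|+\frac{Ju_n}{n'}\sup|\phi| .
\]
Apply the hypothesis to points $t_n$ at which the supremum is attained up to $1/n$. The right-hand side then tends to $\E|J^{-1}\sum_{s<J}\phi(Y(s))|$. This tends to $0$ as $J\to\infty$, by the ergodic theorem. \hfill$\Box$

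\medskip
For $y\in\R^p$ let $R(y)=\max_iy_i-\min_iy_i$. This is a seminorm. Put $R(y)=\infty$ if a coordinate of $y$ equals $-\infty$.

\begin{lemma}\label{cal}
In Lemma~\ref{avg}, let $Y_n(t)\in[-\infty,\infty)^p$ and $Y(s)\in\R^p$, and suppose that $Y_i(0)-Y_j(0)$ has no atoms for $i\ne j$. Let $Y_n^*\to_{\rm law}Y(0)$, and let $\gamma_n\in\R^p$ be nonrandom. Denote by $\hat\mu$ and $\mu$ the vectors of interquartile means of $(Y_n(t))_{t<n'}$ and of $Y(0)$. Put
\[
\tilde P_n=\frac1{n'}\#\{t<n':R(Y_n(t)-\hat\mu)\ge R(Y_n^*+\gamma_n-\hat\mu)\}
\]
when $\hat\mu$ is finite, and $\tilde P_n=1$ otherwise. Then, with $\bar F(x)=\P(R(Y(0)-\mu)\ge x)$,
\begin{equation}\label{rep}
\tilde P_n=\bar F\big(R(Y_n^*+\gamma_n-\mu)\big)+o_p(1).
\end{equation}
In particular, $\tilde P_n\to_{\rm law}\mathcal U$ if $R(\gamma_n)\to0$, and $\tilde P_n\to_p0$ if $R(\gamma_n)\to\infty$.
\end{lemma}

\noindent{\bf Proof.} The event $R(Y(0)-\mu)=x$ forces $Y_i(0)-Y_j(0)=x+\mu_i-\mu_j$ for some $i\ne j$. So $\bar F$ is continuous, and hence uniformly continuous.

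Apply Lemma~\ref{avg} to a countable convergence-determining family of functions. Every subsequence then has a further subsequence along which, almost surely, the empirical law of $(Y_n(t))_{t<n'}$ converges weakly to the law of $Y(0)$. Along it, the marginal quantile functions converge almost everywhere and are eventually uniformly bounded on $[1/4,3/4]$. Thus $\hat\mu\to\mu$. By the continuous mapping theorem, the empirical law of $R(Y_n(t)-\hat\mu)$ converges weakly to that of $R(Y(0)-\mu)$. By P\'olya's theorem, its tail function converges uniformly to $\bar F$.

These two convergences therefore hold in probability along the whole sequence, which gives \eqref{rep}. If $R(\gamma_n)\to0$, then $\tilde P_n\to_{\rm law}\bar F(R(Y(0)-\mu))$, which is uniform. If $R(\gamma_n)\to\infty$, use $R(Y_n^*+\gamma_n-\mu)\ge R(\gamma_n)-O_p(1)$. \hfill$\Box$

\subsection{Proofs of the results of Section~\ref{s2}}

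\noindent{\bf Proof of Proposition~\ref{atoms}.} (a) The spectral measure of an ergodic Gaussian sequence has no atoms (Cornfeld et al.~1982, Chapter 14), and that of $Z_i$ is nonzero. A nonzero trigonometric polynomial has finitely many zeros, so $(Z_i(0),\dots,Z_i(M_i-1))$ has a nonsingular covariance matrix. Write all the variables involved as linear forms in one standard Gaussian vector. Then $U_i(0)$ and $U_j(0)$ are quadratic forms of ranks $M_i\ne M_j$. Hence $U_i(0)-cU_j(0)$ is a nonzero polynomial, and it vanishes with probability zero.

(b) Let $M_i>M_j$. The equality $U_i(0)=cU_j(0)$ forces $Z_i(M_i-1)=\pm W$, where $W$ is a function of $(Z(s),s<M_i-1)$. By stationarity this has probability zero. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{main}.} Put $u_n=q$, $Y_i(s)=\log U_i(s)$, and
\[
Y_{n,i}(t)=\log\frac{V_i(t,q)}{a_i(q)^2},\qquad Y^*_{n,i}=\log\frac{V_i(0,m)}{a_i(m)^2},\qquad\gamma_{n,i}=2\log\frac{a_i(m)}{a_i(q)} .
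\]
The sequence $Y$ is finite almost surely, and it is ergodic as a factor of $Z$. Assumptions IP and NA give the hypotheses of Lemma~\ref{cal}. Since $\log S_i=2\log a_i(q)+\hat\mu_i$, we have
\[
\log T(t,q)=R(Y_n(t)-\hat\mu),\qquad\log T_n=R(Y_n^*+\gamma_n-\hat\mu).
\]
So $P_n=\tilde P_n$. Moreover,
\[
\gamma_{n,i}-\gamma_{n,j}=2(d_i-d_j)\log\frac mq+2\log\frac{\ell_i(m)\ell_j(q)}{\ell_i(q)\ell_j(m)} .
\]
In case (i) this tends to $0$. In all cases the last term is $o(\log(m/q))$, by Potter's bounds (Bingham et al.~1987, Theorem 1.5.6). Hence $R(\gamma_n)\to\infty$ in case (ii). \hfill$\Box$

\medskip
For Remark~\ref{jitter}, the limit $Y$ is replaced by its sum with an independent sequence of i.i.d.\ nondegenerate Gaussian vectors. This sum is ergodic, and the differences of its coordinates have densities.

\medskip
\noindent{\bf Proof of Corollary~\ref{ci}.} In $T_n$, replace $V_i(0,m)$ by $(q/m)^{2d_i}V_i(0,m)$. This subtracts $2d_i\log(m/q)$ from $\gamma_{n,i}$, after which $R(\gamma_n)\to0$ by \eqref{SV}. The modified p-value is thus asymptotically uniform. It exceeds $\alpha$ exactly when the modified statistic is at most $t_\alpha$, and this is the event in the statement. \hfill$\Box$

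\medskip
\noindent{\bf Proof of Proposition~\ref{hac}.} The unit increments of $B$ form a Gaussian sequence with a spectral density, so they are ergodic. The first claim follows by taking second differences in (B).

For the second claim, assume $\E X(t)=0$ and put $Y_{n,i}(t)=q^{-d_i-1/2}\sum_{u=1}^{q+1}X_i(t+u)$. Lemma~\ref{avg} applies with $u_n=q+1$ and $n'=n-q$. By (A1) and (B), $Y_{n,i}(0)$ converges in law together with its second moment, so its squares are uniformly integrable. By truncation, the average of $Y_{n,i}(t)Y_{n,j}(t)$ over $t<n'$ therefore tends to $c_{ij}$ in $L^1$. Now
\[
S_{ij,q}=\frac1{n(q+1)}\sum_{t=-q}^{n-1}W_i(t)W_j(t),\qquad W_i(t)=\sum_{u\in[1,n]\cap[t+1,t+q+1]}(X_i(u)-\bar X_i),
\]
where $\bar X_i$ is the sample mean. By (A1), $\E W_i(t)^2\le Cq^{2d_i+1}$. So the $2q$ incomplete windows contribute $O(q/n)$ in $L^1$ to $q^{-d_i-d_j}S_{ij,q}$. For a complete window, $q^{-d_i-1/2}W_i(t)-Y_{n,i}(t)$ has $L^2$ norm $O((q/n)^{1/2-d_i})$. This proves (A2). \hfill$\Box$

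\medskip
\noindent{\bf Proof of Proposition~\ref{weak}.} By (A2), $\hat d\to_pd_1$ and $\hat\rho\to_p\rho$. The laws defining $\bar F(\cdot\,;d,\rho)$ are weakly continuous in $(d,\rho)$, and they have no atoms by Proposition~\ref{atoms}(a). Hence $\bar F(\cdot\,;\hat d,\hat\rho)\to\bar F(\cdot\,;d_1,\rho)$ uniformly, in probability. By (A2) and (B),
\[
\Big(\big(\tfrac qm\big)^{2d_i}\frac{V_i(0,m)}{m\,S_{ii,q}}\Big)_{i\le p}\to_{\rm law}(U_i(0))_{i\le p},
\]
where the $U_i$ are built from the second differences of $B$. If the $d_i$ are equal, then $B$ has the covariances used to define $\bar F(\cdot\,;d_1,\rho)$, and $P_n^\circ\to_{\rm law}\mathcal U$. Otherwise $T_n^\circ\to_p\infty$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{lower}.} For fixed $n$, the covariance matrix of the sample under $\P_{h,0}$ is nonsingular. It is continuous in $h\in H$, by dominated convergence. So $h\mapsto\E_{h,0}\varphi_n$ is continuous, and the sets
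\[
\{h\in H:\ \E_{h,0}\varphi_n\le\alpha+\eta/2\ \text{ for all }n\ge n_0\},\qquad n_0\ge1,
\]
are closed. They cover $H$. By Baire's theorem one of them contains a ball. Its center $h$ can be taken in the given dense subset; let $r$ be its radius.

For $0<\tau\le1/\pi$ put $h_{\delta,\tau}(\lambda)=-2\delta\log\max(\lambda,\tau)$. The norm of this function is at most $2\delta\log(1/\tau)$ in $H_0$, at most $C\delta\tau^{-\beta}$ in $H_\beta$, and at most $C\delta$ in $H_*$. Take $\tau=1/n$ for $H_0$, $\tau=n^{-1/(2\beta+1)}$ for $H_\beta$, and any $\tau$ for $H_*$. Let $c$ be so small that $Cc<r$, $2c<r$ and $2d+4c<1$. Then, for $\delta\le c\kappa_n$ and all large $n$,
\begin{equation}\label{ball}
\E_{h+h_{\delta,\tau},\,0}\,\varphi_n\le\alpha+\eta/2 .
\end{equation}
Let $f_0$ be the spectral density of $X_1$ under this null law. Under $\P_{h,\delta}$ it is $f_0(1+\psi)$, where
\[
\psi(\lambda)=\big((\tau/|\lambda|)^{2\delta}-1\big){\bf1}_{\{|\lambda|<\tau\}}\ge0 .
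\]

For $H_*$, fix $n$ and $\delta$ and let $\tau\to0$. The covariance matrices converge to those of $\P_{h,\delta}$, so \eqref{ball} gives $\E_{h,\delta}\varphi_n\le\alpha+\eta/2$.

For $H_0$ and $H_\beta$, the function $|\lambda|^{2d}f_0(\lambda)$ is bounded away from $0$ and $\infty$, uniformly in $n$ and $\delta$. Let $e_\lambda=(e^{\i t\lambda})_{t\le n}$, and let $\Gamma_0=\int e_\lambda e_\lambda^*f_0\,\d\lambda$ and $\Gamma_1$ be the two covariance matrices of $(X_1(t))_{t\le n}$. The matrix $A=\Gamma_0^{-1/2}(\Gamma_1-\Gamma_0)\Gamma_0^{-1/2}$ is nonnegative. Since $x-\log(1+x)\le x^2/2$ for $x\ge0$, the Kullback--Leibler divergence of the alternative from the null is at most $\|A\|_2^2/4$. The map $\Pi v=e_\lambda^*\Gamma_0^{-1/2}v$ is an isometry of $\mathbb C^n$ into $L^2(f_0\,\d\lambda)$, and $A=\Pi^*\psi\Pi$. Therefore
\[
\|A\|_2^2\le\|\psi\Pi\|_2^2=\int\psi(\lambda)^2\,(e_\lambda^*\Gamma_0^{-1}e_\lambda)\,f_0(\lambda)\,\d\lambda .
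\]
From $e_\lambda^*v=(2\pi)^{-1}\int(e_\lambda^*e_x)(e_x^*v)\,\d x$ and the Cauchy--Schwarz inequality,
\[
e_\lambda^*\Gamma_0^{-1}e_\lambda=\sup_{v^*\Gamma_0v=1}|e_\lambda^*v|^2\le C\int_{-\pi}^\pi|e_\lambda^*e_x|^2|x|^{2d}\,\d x\le C\big(n|\lambda|^{2d}+n^{1-2d}\big).
\]
The last step uses $|x|^{2d}\le|\lambda|^{2d}+z^{2d}$ and $|e_\lambda^*e_x|\le\min(n,\pi/z)$, where $z$ is the distance from $x$ to $\lambda$ modulo $2\pi$. Substitute $\lambda=\tau y$, and use $n\tau\ge1$ and $y^{-2\delta}-1\le2\delta y^{-2\delta}\log(1/y)$. This gives
\[
\|A\|_2^2\le Cn\tau\int_0^1(y^{-2\delta}-1)^2(1+y^{-2d})\,\d y\le Cn\tau\delta^2\le Cc^2,
\]
where $C$ does not increase when $c$ decreases. By Pinsker's inequality, the total variation distance between the two laws is at most $\eta/2$ for small $c$. Together with \eqref{ball}, this proves the theorem. \hfill$\Box$

\medskip
\noindent{\bf Proof of Remark~\ref{erg}.} Let $\Theta$ be uniform on $[0,2\pi]$, and let $a>0$. Given $\Theta$, draw $X$ from $\P_{h,0}$ with $p=2$, $d=0$ and
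\[
h(\lambda)=a\cos\big(\Theta+\log\log(e\pi/\lambda)\big)\in H_* .
\]
Take $M_1\ne M_2$. Given $\Theta$, Assumptions IP and NA hold with $\ell_1(b)=e^{h(1/b)/2}$ and a Gaussian limit $Z$ that does not depend on $a$ or $\Theta$. The law of $h(1/b)$ does not depend on $b$. Hence the mixture satisfies both assumptions with $\ell_1=\ell_2\equiv1$, except that its limit $(e^{a\cos(\Theta)/2}Z_1,Z_2)$ is not ergodic.

Given $\Theta$, formula \eqref{rep} holds with $R(\gamma_n)=|h(1/m)-h(1/q)|$. For $q=\lfloor\sqrt n\rfloor$ this converges in law to $2a\sin(\frac12\log2)\,|\sin\Theta|$. So $\liminf_n\P(P_n\le\alpha)$ tends to $1$ as $a\to\infty$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{linear}}\label{s53}

Let $b$ stand for either $q$ or $m$, and put $\zeta_i(s)=b^{-d_{i,n}-\nu}D_i(sb,b)$. The process $(1-L)^kX$ is strictly stationary, so starting points can be ignored. Fix a closed interval $[d_-,d_+]$, inside the permitted range, that contains all $d_{i,n}$ for large $n$.

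\medskip
\noindent{\it Step 1: covariances.} Let $\Delta_b(x)=\sin(x/2)/(b\sin(x/2b))$. Substituting $\lambda=x/b$ in the spectral representation gives
\[
\E\zeta_i(s)\zeta_j(0)=\int_\R e^{\i sx}w_{ij}(x)\,\d x,\qquad
w_{ij}(x)=\Delta_b(x)^{2N}x^{2k-d_{i,n}-d_{j,n}}g_{ij,n}(x/b)
\]
for $0<x\le\pi b$. Here $w_{ij}(-x)=\overline{w_{ij}(x)}$, and $w_{ij}$ vanishes outside $[-\pi b,\pi b]$. Since $|\Delta_b(x)|\le\min(1,\pi/|x|)$ on that interval,
\[
|w_{ij}(x)|\le\bar w(x):=C(1+|x|)^{-2N}\big(|x|^{2k-2d_-}+|x|^{2k-2d_+}\big).
\]
The function $\bar w$ is integrable, because $-\nu<d_-$ and $d_+<k+1/2$. For $x>0$, $w_{ij}(x)$ tends to $(2\sin(x/2)/x)^{2N}x^{2k-d_i-d_j}G_{ij}$. So the covariances converge to those of a centered stationary Gaussian sequence $Z$, the same for $b=q$ and $b=m$. This sequence has a spectral density, hence is ergodic, and $\E Z_i(0)^2>0$.

The same computation proves Assumption IP for the Gaussian laws $\P_{h,0}$. Indeed, $e^{h(|x|/b)-h(1/b)}$ tends to $1$, and it is at most $C_\epsilon(|x|^\epsilon+|x|^{-\epsilon})$ on $|x|\le\pi b$ for every $\epsilon>0$.

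\medskip
\noindent{\it Step 2: the coefficients are small.} Write $\zeta_i(s)=\sum_u\langle\psi_i(sb-u),\xi(u)\rangle$. The Fourier transform of $\psi_i$ satisfies $|\hat\psi_i(x/b)|^2=2\pi b\,w_{ii}(x)$ for $|x|\le\pi b$. For fixed $u$, the vectors $\psi_i(u+sb)$, $s\in\Z$, are the Fourier coefficients of the $2\pi$-periodization of $b^{-1}\hat\psi_i(x/b)e^{\i ux/b}{\bf1}_{\{|x|\le\pi b\}}$. By Parseval's identity,
\[
\sum_s|\psi_i(u+sb)|^2\le\frac1b\int_{-\pi}^\pi\Big(\sum_{v\in\Z}w_{ii}(x+2\pi v)^{1/2}\Big)^2\d x .
\]
The inner sum has at most $b+1$ nonzero terms. Split it at $|v|=v_0$ and apply the Cauchy--Schwarz inequality to each part. This bounds the right-hand side by $Cv_0/b+4\int_{|x|>v_0}\bar w$. As $v_0\ge1$ is arbitrary,
\begin{equation}\label{small}
\omega_n:=\max_i\sup_u\sum_s|\psi_i(u+sb)|^2\to0 .
\end{equation}

By Step 1, \eqref{small} and Lindeberg's theorem, $\zeta\to_{\rm fdd}Z$. In case (a), Proposition~\ref{atoms}(a) gives Assumption NA. The proof of Theorem~\ref{main} then applies with $a_i(b)=b^{d_{i,n}+\nu}$, for which $R(\gamma_n)=2\delta_n\log(m/q)$. This proves case (a). From now on we assume (b), so that $\beta/2-\nu<d_-\le d_+<k$.

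\medskip
\noindent{\it Step 3: a central limit theorem for $V_i$.} The argument is the usual one for quadratic forms; compare Rotar'~(1979), de Jong~(1987), and Roueff and Taqqu~(2009).

Let $\tilde\zeta_i(s)$ be $\zeta_i(s)$ divided by its standard deviation, and put $\rho_{ij,n}(u)=\E\tilde\zeta_i(u)\tilde\zeta_j(0)$. Now $\bar w(x)\le C(1+|x|)^{-1-\beta}$. Hence the spectral densities $\sum_vw_{ij}(x+2\pi v)$ of $\zeta$ are uniformly bounded and converge in $L^2(-\pi,\pi)$. This has two consequences. The covariance matrix of any finite family of the $\tilde\zeta_i(s)$ has operator norm at most $C$. And $\rho_{ij,n}$ converges in $\ell^2(\Z)$ to the correlation function $\rho_{ij}(\cdot)$ of $Z$. Put $\Omega_{ij}=2\sum_u\rho_{ij}(u)^2$. Then $\Omega_{ii}\ge2$, and $\Omega_{ij}\le\sqrt{\Omega_{ii}\Omega_{jj}}$ by Parseval's identity and the Cauchy--Schwarz inequality.

For $l\ge0$ let
\[
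Q_i(l)=\sqrt M\Big(\frac{V_i(lKb,b)}{\E V_i(0,b)}-1\Big)=\frac1{r_i\sqrt M}\sum_{s=0}^{M_i-1}\big(\tilde\zeta_i(lK+N+s)^2-1\big).
\]
We claim that $(Q(l))_{l\ge0}\to_{\rm fdd}(Y(l))_{l\ge0}$, where the $Y(l)$ are i.i.d.\ centered Gaussian vectors with
\begin{equation}\label{covY}
\E Y_i(0)Y_j(0)=\Omega_{ij}/\max(r_i,r_j).
\end{equation}

A fixed linear combination of the $Q_i(l)$ has the form $\langle\xi,A\xi\rangle-{\rm tr}\,A$, with $A=\sum_\iota\theta_\iota\phi_\iota\phi_\iota^{\top}$. Here $\iota=(i,s)$ takes $O(M)$ values, $|\theta_\iota|\le CM^{-1/2}$, and $\phi_\iota$ is the unit vector of coefficients of $\tilde\zeta_i(s)$. The Gram matrix of the $\phi_\iota$ has bounded norm, so $\|A\|\le CM^{-1/2}$. Next, $\|A\|_2^2=\sum_{\iota,\iota'}\theta_\iota\theta_{\iota'}\langle\phi_\iota,\phi_{\iota'}\rangle^2$. For integer intervals $I,I'$ of length $O(M)$, the convergence in $\ell^2$ gives
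\[
\frac2M\sum_{s\in I,\,s'\in I'}\rho_{ij,n}(s-s')^2=\Omega_{ij}\,\frac{|I\cap I'|}M+o(1).
\]
The intervals for different $l$ are disjoint. For equal $l$ they overlap in $M\min(r_i,r_j)$ points. So $2\|A\|_2^2$ tends to the variance of the corresponding combination of the $Y_i(l)$.

If $\xi$ is Gaussian, diagonalize $A$. The form becomes a weighted sum of independent centered $\chi^2_1$ variables whose largest weight, $\|A\|$, tends to $0$. The claim follows in this case.

For general $\xi$, let $A_{uu'}$ be the block of $A$ that pairs $\xi(u)$ with $\xi(u')$. By \eqref{small},
\[
\sum_u\|A_{uu}\|_2^2\le\frac CM\sum_u\Big(\sum_\iota|\phi_\iota(u)|^2\Big)^2\le C\omega_n .
\]
Since $\E|\xi(0)|^4<\infty$, the centered diagonal part of the form tends to $0$ in $L^2$. The same is true for Gaussian $\xi$.

The off-diagonal part is affine in each $\xi(u)$, with slope $2\sum_{u'\ne u}A_{uu'}\xi(u')$. The third absolute moment of this slope is at most $C\sigma_u^3$, where $\sigma_u^2=\sum_{u'}\|A_{uu'}\|_2^2\le C\|A\|^2$. Replace the $\xi(u)$ one at a time by standard Gaussian vectors, first for a finite truncation of the form and then in the $L^2$ limit. The first two moments match. By Taylor's formula, the expectation of a function with three bounded derivatives changes by at most
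\[
C\sum_u\sigma_u^3\le C\|A\|\,\|A\|_2^2\to0 .
\]
This proves the claim.

For $r_i<r_j$ we have $\Omega_{ij}/r_j<\sqrt{\Omega_{ii}\Omega_{jj}/(r_ir_j)}$. By \eqref{covY}, $Y_i(0)-Y_j(0)$ thus has positive variance, whatever the rank of $G$.

\medskip
\noindent{\it Step 4: the drift.} Put $u_n=Kq=o(n')$ and
\[
Y_{n,i}(t)=\sqrt M\log\frac{V_i(t,q)}{\E V_i(0,q)},\qquad Y_{n,i}^*=\sqrt M\log\frac{V_i(0,m)}{\E V_i(0,m)},
\]
\[
\gamma_{n,i}=\sqrt M\log\frac{\E V_i(0,m)}{\E V_i(0,q)} .
\]
By Step 3 and the delta method, Lemma~\ref{cal} applies. The interquartile mean commutes with increasing affine maps, so again $P_n=\tilde P_n$. It remains to compute $R(\gamma_n)$. Let
\[
v_b(d)=\int_{-\pi b}^{\pi b}\Delta_b(x)^{2N}|x|^{2k-2d}g_{11,n}(|x|/b)\,\d x .
\]
For large $n$, this function is bounded away from zero on $[d_-,d_+]$. Its derivative is bounded by $C\int|\log|x||\,\bar w(x)\,\d x<\infty$. So $\log v_b$ is Lipschitz, uniformly in $n$.

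Since $d_->\beta/2-\nu$, we have $\int|x|^\beta\bar w(x)\,\d x<\infty$. Condition \eqref{holder} therefore gives $c_{i,n}\to G_{ii}/G_{11}>0$ and
\[
\E V_i(0,b)=M_i\,b^{2(d_{i,n}+\nu)}\,c_{i,n}\,v_b(d_{i,n})\,\big(1+O(b^{-\beta})\big).
\]
Consequently,
\[
\gamma_{n,i}-\gamma_{n,j}=\sqrt M\,(d_{i,n}-d_{j,n})\big(2\log(m/q)+O(1)\big)+O(\sqrt M\,q^{-\beta}).
\]
As $m/q\to\infty$, we obtain $R(\gamma_n)=(2+o(1))\,\delta_n\sqrt M\log(m/q)+o(1)$. Lemma~\ref{cal} completes the proof. \hfill$\Box$

\section*{References}

\begin{description}
\itemsep -.04cm
\item Bai, S., Taqqu, M.S., 2017. On the validity of resampling methods under long memory. Annals of Statistics 45, 2365--2399.
\item Bertail, P., Politis, D.N., Romano, J.P., 1999. On subsampling estimators with unknown rate of convergence. Journal of the American Statistical Association 94, 569--579.
\item Betken, A., Wendler, M., 2018. Subsampling for general statistics under long range dependence with application to change point analysis. Statistica Sinica 28, 1199--1224.
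\item Bingham, N.H., Goldie, C.M., Teugels, J.L., 1987. Regular Variation. Cambridge University Press.
\item Cornfeld, I.P., Fomin, S.V., Sinai, Ya.G., 1982. Ergodic Theory. Springer, New York.
\item de Jong, P., 1987. A central limit theorem for generalized quadratic forms. Probability Theory and Related Fields 75, 261--277.
\item Dembo, A., Peres, Y., 1994. A topological criterion for hypothesis testing. Annals of Statistics 22, 106--117.
\item Giraitis, L., Kokoszka, P., Leipus, R., Teyssi\`ere, G., 2003. Rescaled variance and related tests for long memory in volatility and levels. Journal of Econometrics 112, 265--294.
\item Giraitis, L., Leipus, R., Philippe, A., 2006. A test for stationarity versus trends and unit roots for a wide class of dependent errors. Econometric Theory 22, 989--1029.
\item Giraitis, L., Robinson, P.M., Samarov, A., 1997. Rate optimal semiparametric estimation of the memory parameter of the Gaussian time series with long-range dependence. Journal of Time Series Analysis 18, 49--60.
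\item Hall, P., Jing, B.-Y., Lahiri, S.N., 1998. On the sampling window method for long-range dependent data. Statistica Sinica 8, 1189--1204.
\item Hartley, H.O., 1950. The maximum F-ratio as a short-cut test for heterogeneity of variance. Biometrika 37, 308--312.
\item Hualde, J., 2013. A simple test for the equality of integration orders. Economics Letters 119, 233--237.
\item Istas, J., Lang, G., 1997. Quadratic variations and estimation of the local H\"older index of a Gaussian process. Annales de l'Institut Henri Poincar\'e B 33, 407--436.
\item Lamperti, J., 1962. Semi-stable stochastic processes. Transactions of the American Mathematical Society 104, 62--78.
\item Lavancier, F., Philippe, A., Surgailis, D., 2010. A two-sample test for comparison of long memory parameters. Journal of Multivariate Analysis 101, 2118--2136. arXiv:0907.1787.
\item M\"uller, U.K., 2008. The impossibility of consistent discrimination between I(0) and I(1) processes. Econometric Theory 24, 616--630.
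\item Nielsen, M.\O., Shimotsu, K., 2007. Determining the cointegrating rank in nonstationary fractional systems by the exact local Whittle approach. Journal of Econometrics 141, 574--596.
\item Nourdin, I., Poly, G., 2013. Convergence in total variation on Wiener chaos. Stochastic Processes and their Applications 123, 651--674.
\item Politis, D.N., Romano, J.P., 1994. Large sample confidence regions based on subsamples under minimal assumptions. Annals of Statistics 22, 2031--2050.
\item P\"otscher, B.M., 2002. Lower risk bounds and properties of confidence sets for ill-posed estimation problems with applications to spectral density and persistence estimation, unit roots, and estimation of long memory parameters. Econometrica 70, 1035--1065.
\item Robinson, P.M., 1995. Log-periodogram regression of time series with long range dependence. Annals of Statistics 23, 1048--1072.
\item Robinson, P.M., Yajima, Y., 2002. Determination of cointegrating rank in fractional systems. Journal of Econometrics 106, 217--241.
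\item Rotar', V.I., 1979. Limit theorems for polylinear forms. Journal of Multivariate Analysis 9, 511--530.
\item Roueff, F., Taqqu, M.S., 2009. Central limit theorems for arrays of decimated linear processes. Stochastic Processes and their Applications 119, 3006--3041.
\item Shimotsu, K., 2007. Gaussian semiparametric estimation of multivariate fractionally integrated processes. Journal of Econometrics 137, 277--310.
\item Soulier, Ph., 2010. Best attainable rates of convergence for the estimation of the memory parameter. In: Dependence in Probability and Statistics, Lecture Notes in Statistics 200. Springer. arXiv:0906.0180.
\item Zhang, T., Ho, H.-C., Wendler, M., Wu, W.B., 2013. Block sampling under strong dependence. Stochastic Processes and their Applications 123, 2323--2339.
\end{description}

\end{document}
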